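# Slowdown of branching Brownian motion with decreasing variance: a short proof by comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maillard and Zeitouni located the maximum of branching Brownian motion with decreasing variance up to $O(1)$, and proved that its recentred law converges to the F-KPP travelling wave. We give a short proof of their full theorem, including the uniformity in the variance profile. The limit law follows from a monotonicity argument that needs no estimates. The position follows from the maximum principle and explicit barriers. One computation gives the upper and lower bounds, for both the $T^{1/3}$ term and the logarithmic term.

## 1. Introduction

### The theorem

Let $L\ge 2$ be an integer-valued random variable with finite variance, and let $\beta_0=1/(2(\mathbf E L-1))$. Fix $T>0$ and a positive function $\sigma$ on $[0,1]$. One particle starts at the origin. Particles move as independent Brownian motions with variance $\sigma^2(t/T)$ at time $t$. Each splits at rate $\beta_0$ into an independent number of particles distributed as $L$. Let $M_T$ be the largest position at time $T$.

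A *travelling wave* is an increasing solution of
$$
\tfrac12\phi''+\phi'+\beta_0(\mathbf E[\phi^L]-\phi)=0,\qquad \phi(-\infty)=0,\quad \phi(+\infty)=1. \tag{1}
$$
Let $\Xi_{c_0}$ be the set of positive decreasing $\sigma\in C^2([0,1])$ with
$$
\sigma(0)+1/\sigma(1)<c_0,\qquad \sup|\sigma''|<c_0,\qquad \inf|\sigma'|>1/c_0 .
$$
Every positive $C^2$ profile with $\sigma'<0$ on $[0,1]$ lies in some $\Xi_{c_0}$. Let $-\alpha=-2.338\ldots$ be the largest zero of the Airy function $\mathrm{Ai}$, and put
$$
m_T=T\int_0^1\sigma(s)\,ds-2^{-1/3}\alpha\,T^{1/3}\int_0^1\sigma(s)^{1/3}|\sigma'(s)|^{2/3}\,ds-\sigma(1)\log T .
$$

**Theorem** (Maillard–Zeitouni [MZ, Theorem 1.1]). *Let $\sigma\in\Xi_{c_0}$ and fix a travelling wave $\phi$. The family $(M_T-m_T)_{T\ge1}$ is tight, and there is a function $m'_T$ such that*
$$
\lim_{T\to\infty}\mathbf P(M_T\le m'_T+x)=\phi(x/\sigma(0))\qquad\text{for all }x\in\mathbb R .
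$$
*Moreover, $\limsup_{T\to\infty}|m'_T-m_T|$ is bounded uniformly over $\sigma\in\Xi_{c_0}$.*

We write $T\ge1$ only because $m_T$ diverges as $T\downarrow0$.

### Previous results

For constant $\sigma$, Kolmogorov, Petrovskii and Piskunov [KPP] proved convergence around the median, and Bramson [B] located the median. For decreasing $\sigma$, Fang and Zeitouni [FZ] showed that the correction to the linear term has order $T^{1/3}$. Nolen, Roquejoffre and Ryzhik [NRR] found it up to $O(\log T)$ by PDE methods. Mallein [Ma] found it up to $o(T^{1/3})$ for general branching random walks.

The only proof of the full theorem that I know is that of [MZ]. It has four parts:

1. Heat kernel bounds for a time-dependent Airy operator, obtained from an infinite system of ODEs in a moving eigenbasis. The recent paper [X] on a related model also follows this method.
2. Truncated first and second moment estimates.
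3. Slepian's inequality, combined with Bramson's tail estimates.
4. A limit theorem for the derivative Gibbs measure of homogeneous branching Brownian motion.

### What is new

The proof below uses none of these four parts, and it does not use Bramson's logarithmic correction. It splits the theorem into two independent statements. Let $Q_T:(0,1)\to\mathbb R$ be the inverse of the distribution function of $M_T$.

**Proposition A (shape).** *Let $\sigma$ be positive, continuous and nonincreasing. For $0<p<q<1$ and every $T>0$,*
$$
0\le Q_T(q)-Q_T(p)\le\sigma(0)\big(\phi^{-1}(q)-\phi^{-1}(p)\big). \tag{2}
$$
*As $T\to\infty$, the middle expression converges to the right-hand side.*

**Proposition B (position).** *There are $c\in(0,1)$, $C$ and $T_0$, depending only on $c_0$ and the law of $L$, such that for $\sigma\in\Xi_{c_0}$ and $T\ge T_0$,*
$$
\mathbf P(M_T>m_T+C)\le\tfrac12,\qquad \mathbf P(M_T>m_T-C)\ge c .
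$$

Proposition A goes somewhat beyond [MZ]: it needs neither smoothness nor strict monotonicity, and (2) holds at every $T$. As in [MZ], we do not address whether $m'_T-m_T$ converges.

**Proof of the Theorem from A and B.** Proposition B says that $Q_T(1/2)\le m_T+C$ and $Q_T(1-c)\ge m_T-C$. By (2), for each $p$ the quantity $|Q_T(p)-m_T|$ is therefore bounded uniformly over $T\ge T_0$ and $\sigma\in\Xi_{c_0}$. This gives tightness for $T\ge T_0$. For $1\le T\le T_0$, tightness follows from a union bound over the particles, whose expected number is $e^{T/2}$.

Put $m'_T=Q_T(\phi(0))$. We have just bounded $|m'_T-m_T|$ uniformly. By Proposition A, $Q_T(p)-m'_T\to\sigma(0)\phi^{-1}(p)$ for every $p$. This is the claimed convergence in law. ∎

**Sources of the ideas.** Comparing the steepness of fronts goes back to [KPP]; see also [McK, B]. It was used in [CDO] to prove tightness in a random environment. The path switching in Lemma 1 is that of Karlin and McGregor [KM]. Comparison with a linear Dirichlet problem in a logarithmically shifted frame comes from [HNRR], and the Airy profile from [NRR, MZ]. Paying for a small corrector by a bounded drift is in the spirit of Fife and McLeod [FM]. The contributions here are the two-sided comparison in Section 2 and the barriers of Lemma 2.

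### Standard facts used

**(F1) McKean's representation [McK].** Let $a$ be piecewise continuous and bounded between positive constants, and let $H$ be a distribution function. The unique $[0,1]$-valued solution of
$$
F_t=\tfrac12a(t)^2F_{xx}+\beta_0(\mathbf E[F^L]-F),\qquad F(s,\cdot)=H, \tag{3}
$$
is $F(t,x)=S_{s,t}H(x):=\mathbf E\prod_iH(x-X_i)$. Here the $X_i$ are the positions at time $t-s$ of the branching Brownian motion with variance $a(t-r)^2$ at time $r$.

In particular, with
$$
a(t)=\sigma(1-t/T),\qquad H_0=\mathbf 1_{[0,\infty)},
$$
the distribution function of $M_T$ is $S_{0,T}H_0$. This $a$ is nondecreasing, and $a(T)=\sigma(0)$.

Given the genealogy, $(X_i)$ is a finite Gaussian vector. Its coordinates share an independent nondegenerate Gaussian summand, namely the motion before the first split. Hence $S_{s,t}H$ is continuous and strictly increasing for $t>s$. The covariances depend continuously on $a$, so $S_{s,t}H$ and its quantiles are continuous under uniform convergence of $a$.

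**(F2) The KPP theorem** ([KPP]; see also [McK, B]). Equation (1) has an increasing solution, which is strictly increasing and unique up to translation. For $\sigma\equiv1$, the distribution function of $M_T$ minus its median converges to the wave with $\phi(0)=1/2$.

**(F3) The Airy function** [AS, §10.4]. We have $\mathrm{Ai}''(x)=x\,\mathrm{Ai}(x)$, $\mathrm{Ai}>0$ on $(-\alpha,\infty)$, and $\mathrm{Ai}'(-\alpha)>0$. Both $\mathrm{Ai}$ and $\mathrm{Ai}'$ decay faster than any exponential at $+\infty$.

## 2. The shape: proof of Proposition A

Let $H,\tilde H$ be continuous, strictly increasing distribution functions. Write $H\preceq\tilde H$ ("$H$ is steeper") if
$$
H^{-1}(q)-H^{-1}(p)\le\tilde H^{-1}(q)-\tilde H^{-1}(p)\qquad\text{for all }0<p<q<1 .
$$
This relation is transitive, and is unaffected by translating either function. Taking $p=H(x_1)$ and $q=H(x_2)$ shows that it is equivalent to the following:

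$(*)$ For every $h\in\mathbb R$, the function $d=\tilde H(\cdot-h)-H$ admits no $x_1<x_2$ with $d(x_1)<0<d(x_2)$.

The step $H=H_0$ satisfies $(*)$ for every $\tilde H$, so we also write $H_0\preceq\tilde H$.

**Lemma 1.** *If $H\preceq\tilde H$, then $S_{s,t}H\preceq S_{s,t}\tilde H$.*

*Proof.* Fix $h$ and let $d(r,\cdot)=S_{s,r}\tilde H(\cdot-h)-S_{s,r}H$. As a difference of two solutions of (3), $d$ solves $d_t=\frac12a^2d_{xx}+b\,d$ for some bounded function $b$. The Feynman–Kac formula gives $d(t,x)=I_+(x)-I_-(x)$, where
$$
I_\pm(x)=E_x\Big[\exp\Big(\int_0^{t-s}b(t-r,\xi_r)\,dr\Big)\,d^\pm(s,\xi_{t-s})\Big].
$$
Here $d^\pm$ are the positive and negative parts of $d$, and $\xi$ is a Brownian motion with variance $a(t-r)^2$ at time $r$.

For $x_1<x_2$, write $I_-(x_1)I_+(x_2)$ as an expectation over two independent paths started at $x_1$ and $x_2$. By $(*)$, a pair contributes only if the paths end in the reverse order, and such paths must meet. Exchanging the paths after their first meeting preserves their joint law and the product of the two exponentials. Hence
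$$
I_-(x_1)I_+(x_2)\le I_+(x_1)I_-(x_2).
$$
This rules out $d(t,x_1)<0<d(t,x_2)$. ∎

**Proof of (2).** For constant $a$, the function $\phi((x-at)/a)$ solves (3). Also, $\phi(\cdot/a)\preceq\phi(\cdot/\tilde a)$ whenever $a\le\tilde a$.

Suppose first that $a$ is a nondecreasing step function. Start from $H_0\preceq\phi(\cdot/a(0))$. Apply Lemma 1 on each interval where $a$ is constant, and the second observation at each jump. This gives
$$
S_{0,T}H_0\preceq\phi(\cdot/a(T)).
$$
By uniform approximation, the same holds for continuous nondecreasing $a$. This is (2).

**Proof of the convergence.** Fix $s>0$ and let $T>s$. Since $H_0\preceq S_{0,T-s}H_0$, Lemma 1 gives
$$
S_{T-s,T}H_0\preceq S_{0,T}H_0 .
$$
The left side is the law of the maximum at time $s$ when the variance at time $r\le s$ is $\sigma^2(r/T)$. This variance tends uniformly to $\sigma^2(0)$ as $T\to\infty$. Writing $Q^{\rm hom}_s$ for the quantiles in the case $\sigma\equiv1$, we obtain
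$$
\liminf_{T\to\infty}\big(Q_T(q)-Q_T(p)\big)\ge\sigma(0)\big(Q^{\rm hom}_s(q)-Q^{\rm hom}_s(p)\big).
$$
As $s\to\infty$, the right side tends to the right side of (2), by (F2). ∎

## 3. The position: proof of Proposition B

Constants $c,C,C'$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $c_0$ and the law of $L$. A subscript $\eta$ allows dependence on a parameter $\eta$.

Let $u(t,\cdot)=1-S_{0,t}H_0$, so that $u(T,x)=\mathbf P(M_T>x)$. Then
$$
u_t=\tfrac12a^2u_{xx}+f(u),\qquad u(0,x)=\mathbf 1_{x<0},
$$
where $f(u)=\beta_0(1-u-\mathbf E[(1-u)^L])$. With $B=\frac12\beta_0\mathbf E[L(L-1)]$, we have on $[0,1]$
$$
f'\le\tfrac12,\qquad \tfrac12u-Bu^2\le f(u)\le\tfrac12u. \tag{4}
$$
Put $\kappa=a'/a$. On $\Xi_{c_0}$ we have $1/c_0\le|\sigma'|\le2c_0$. Hence $a\asymp1$, $\kappa\asymp1/T$ and $\kappa'=O(T^{-2})$.

### 3.1 The frame

Let $t_0\ge4$ be a constant, to be chosen in §3.3. Throughout, $T$ is large in terms of $c_0$ and $t_0$. Let $t_1$ be the first time at which $\sqrt{t+t_0}=(2\kappa(t))^{-1/3}$. It exists, and $t_1\asymp T^{2/3}$.

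We split $[0,T]$ into two phases. Each has a length scale $\ell$, a constant $\lambda$, a profile $\psi$ and an operator $D$:

| phase | times | $\ell(t)$ | $\lambda$ | $\psi(z)$ | $Dh$ |
|---|---|---|---|---|---|
| 1 | $[0,t_1]$ | $\sqrt{t+t_0}$ | $3$ | $ze^{-z^2/2}$ | $-h''-zh'-2h$ |
| 2 | $[t_1,T]$ | $(2\kappa(t))^{-1/3}$ | $\alpha$ | $\mathrm{Ai}(z-\alpha)$ | $-h''+(z-\alpha)h$ |

In both phases $D\psi=0$. Also $\psi(0)=0<\psi'(0)$, $\psi>0$ on $(0,\infty)$, and $\psi,\psi'=O(e^{-2z})$.

The function $\ell$ is continuous at $t_1$. In phase 1, $2\ell\ell'=1$. In phase 2, $\ell\asymp T^{1/3}$ and $\ell\ell'=O(1/\ell)$. Thus, throughout,
$$
\ell\ge\sqrt{t_0},\qquad 2\kappa\ell^3\le1,\qquad|\ell\ell'|\le1,\qquad\int_0^T\ell^{-3}\,dt\le C. \tag{5}
$$

For a shift $x_0\in\mathbb R$, set
$$
\delta=\frac{\lambda}{2\ell^2},\qquad\gamma(t)=\int_0^ta\,(1-\delta)\,ds,\qquad y=\frac{x-x_0-\gamma(t)}{a(t)},\qquad z=\frac y{\ell(t)} .
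$$
For any function $v(t,y)$, regard $e^{-y}v$ as a function of $(t,x)$. Since $\partial_ty=-(1-\delta+\kappa y)$, the chain rule gives
$$
\big(\partial_t-\tfrac12a^2\partial_x^2-\tfrac12\big)(e^{-y}v)=e^{-y}\mathcal Lv,\qquad \mathcal Lv:=v_t-\tfrac12v_{yy}+(\kappa y-\delta)(v-v_y). \tag{6}
$$

### 3.2 The barriers

For $y\ge0$ put
$$
g(z)=ze^{-z},\qquad\Psi=\ell\,\psi(z),\qquad G=\ell\,g(z).
$$
The function $\Psi$ is an approximate solution, which we correct by a small multiple of $G$. The reason this works is that $Dg>0$ both near $0$ and near $\infty$. In between, a slow change in the amplitude of $\Psi$ covers the deficit.

**Lemma 2.** *There are constants $\eta_0\in(0,\frac12)$ and $C_0$ with the following property. Fix a phase, $\eta\in(0,\eta_0]$ and $t_0\ge\eta^{-2}$. For large $T$ there are $C^{1,2}$ functions*
$$
v^\pm=e^{\pm\theta(t)}(\Psi\pm Z),
$$
*defined for $t$ in the phase and $y\ge0$, such that:*

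1. *$0\le\theta\le C_\eta$ and $G/\ell\le Z\le C_0\eta G$. At time $t_1$, also $Z\ge\eta G$.*
2. *$\mathcal Lv^+\ge0$ everywhere, and $\mathcal Lv^-\le-c_\eta e^{-y/2}$ wherever $v^->0$.*

*Proof.* We take $Z=K\varepsilon G+\eta\chi$, where $K\ge1$ is a constant chosen below and
$$
\varepsilon(t)=\frac1\ell+\eta\exp\Big(-\Big|\int_{t_1}^t\ell^{-2}\,ds\Big|\Big),\qquad\chi=e^{-z}-e^{-y/2}.
$$
The term $\chi$ will absorb the nonlinearity. The second term of $\varepsilon$ will let us join the two phases.

By (5), and since $\ell\ge1/\eta\ge2$,
$$
\frac1\ell\le\varepsilon\le2\eta,\qquad|\varepsilon'|\le\frac{\varepsilon}{\ell^2},\qquad\int_{\rm phase}\frac{\varepsilon}{\ell^2}\,dt\le C,\qquad0\le\chi\le\tfrac12ye^{-z}=\tfrac12G. \tag{7}
$$
So the bounds on $Z$ in item 1 hold with $C_0=2K+1$.

Let $\mathcal L_0v=\mathcal Lv-\kappa yv$ in phase 1, and $\mathcal L_0=\mathcal L$ in phase 2. We measure errors against the weight $\omega(z)=(z^2+2)e^{-z}\ge g(z)$.

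*Step 1: the errors.* For any function $h(z)$, differentiation gives
$$
2\ell\,\mathcal L\big(\ell h(z)\big)=-h''+2\ell\ell'\,(h-zh')+(2\kappa\ell^3z-\lambda)\,(h-h'/\ell).
$$
In phase 1, $2\ell\ell'=1$, and passing to $\mathcal L_0$ removes the term $2\kappa\ell^3zh$. In phase 2, $2\kappa\ell^3=1$ and $\ell\ell'=O(1/\ell)$. So in both phases
$$
2\ell\,\mathcal L_0\big(\ell h(z)\big)=Dh+O(\omega/\ell)\qquad\text{for }h=\psi\text{ and }h=g. \tag{8}
$$

Next consider $\chi$. By (5), both $\chi_t$ and $\partial_y^2e^{-z}$ are $O(\omega/\ell^2)$. Also $|\chi|+|\chi_y|\le2e^{-z}$ and $\kappa y+\delta\le2(1+z)/\ell^2$. Therefore
$$
\mathcal L_0\chi=\tfrac18e^{-y/2}+O(\omega/\ell^2).
$$
Since $D\psi=0$ and $1/\ell\le\varepsilon$, there is a constant $C_1$ with
$$
2\ell\big(\eta\,\mathcal L_0\chi-|\mathcal L_0\Psi|\big)\ge\tfrac14\eta\ell e^{-y/2}-C_1\varepsilon\omega. \tag{9}
$$

*Step 2: the corrector.* We have $Dg=\omega-4g$ in phase 1 and $Dg=\omega-(1+\alpha)g$ in phase 2. Since $\alpha<3$, (7) and (8) give
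$$
2\ell\,\mathcal L_0(\varepsilon G)\ge\varepsilon\,(\omega-6g-C\eta\,\omega).
$$
For $z\ge24$ we have $6g\le\omega/4$. On $[0,24]$ we have $6g\le C_2\psi$ for a constant $C_2$. So, if $\eta_0$ is small enough,
$$
2\ell\,\mathcal L_0(\varepsilon G)\ge\varepsilon\,(\tfrac12\omega-C_2\psi). \tag{10}
$$

*Step 3: the amplitude.* Let $K=2C_1+2$. Let $\theta$ vanish at the start of the phase and satisfy $2\ell^2\theta'=KC_2\varepsilon$. By (7), $0\le\theta\le C$. Using (9), (10) and $Z/\ell\le C_0\eta\omega$, we get
$$
\begin{aligned}
\pm2\ell e^{\mp\theta}\mathcal L_0v^\pm
&=\pm2\ell\,\mathcal L_0\Psi+2\ell\,\mathcal L_0Z+KC_2\varepsilon\,(\psi\pm Z/\ell)\\
&\ge\tfrac14\eta\ell e^{-y/2}+\varepsilon\omega\,\big(\tfrac12K-C_1-KC_2C_0\eta\big).
\end{aligned}
$$
The last bracket equals $1-KC_2C_0\eta$, which is nonnegative if $\eta_0$ is small enough. Hence
$$
\pm\mathcal L_0v^\pm\ge\tfrac18\eta\,e^{\pm\theta}e^{-y/2}.
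$$
This proves the lemma in phase 2.

*Step 4: the term $\kappa yv$ in phase 1.* For $v^+$ this term has the right sign. Where $v^->0$ we have $\psi>\varepsilon g$. In phase 1 the second term of $\varepsilon$ equals $\eta\ell^2/\ell(t_1)^2$, so at such points
$$
\eta\,\ell^2/\ell(t_1)^2<\psi/g=e^{z-z^2/2}\le C/z^2 .
$$
Thus $y=\ell z\le C_\eta T^{1/3}$ there, and $\kappa y\le b_\eta T^{-2/3}$ for a constant $b_\eta$.

Now add $b_\eta T^{-2/3}t$ to $\theta$. This absorbs $\kappa yv^-$ where $v^->0$, and it only helps $v^+$. Since $t_1\le CT^{2/3}$, we still have $\theta\le C_\eta$. ∎

### 3.3 Joining the phases

Subscripts $1$ and $2$ now indicate the phase. Recall that $\psi_i/g$ is bounded, is bounded below by a positive constant on bounded intervals, and tends to $0$ at infinity. Choose, in this order:

- $\eta_2\le\eta_0$ such that $\psi_2\ge2C_0\eta_2\,g$ on $[0,1]$;
- $R$ such that $\psi_2\le\eta_2\,g$ on $[R,\infty)$;
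- $\eta_1\le\eta_2$ such that $\psi_1\ge2C_0\eta_1\,g$ on $[0,R]$;
- $t_0=\eta_1^{-2}$.

None of these depends on $T$ or on $\sigma\in\Xi_{c_0}$. Let $v_i^\pm$ be given by Lemma 2 in phase $i$, with $\eta=\eta_i$. We claim that
$$
v_1^+\le Cv_2^+\quad\text{and}\quad v_2^-\le C\max(v_1^-,0)\qquad\text{at time }t_1. \tag{11}
$$
For the first inequality, $v_1^+\le CG$ and $v_2^+\ge\eta_2G$. For the second, $v_2^-\le0$ when $z\ge R$. When $z\le R$, we have $v_2^-\le\ell\psi_2\le C\ell\psi_1\le C'v_1^-$.

With $t_0$ fixed, we can locate the frame. Since $a(t)=\sigma(1)+O(t/T)$ and $t_1\asymp T^{2/3}$,
$$
\int_0^{t_1}a\delta\,dt=\frac32\int_0^{t_1}\frac{a(t)}{t+t_0}\,dt=\sigma(1)\log T+O(1),
$$
$$
\int_{t_1}^Ta\delta\,dt=2^{-1/3}\alpha\int_{t_1}^Ta^{1/3}(a')^{2/3}\,dt=2^{-1/3}\alpha\,T^{1/3}\int_0^1\sigma^{1/3}|\sigma'|^{2/3}\,ds+O(1).
$$
Therefore
$$
\gamma(T)=m_T+O(1). \tag{12}
$$

### 3.4 Comparison

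We use the maximum principle in the following form.

**(MP)** Let $d(t,x)$ be defined for $t$ in a phase and $y\ge y_*$. Assume that:

- $\max(d,0)$ is continuous and tends to $0$ as $y\to\infty$, uniformly in $t$;
- $d\le0$ at the start of the phase and on $y=y_*$;
- $d_t-\frac12a^2d_{xx}\le\frac12d$ wherever $d>0$.

Then $d\le0$. Otherwise $e^{-t}d$ would attain a positive maximum. At that point $d_t\ge d$ and $d_{xx}\le0$, contradicting the third assumption.

In both applications the decay assumption holds. Indeed $|v_i^\pm|\le Cy$, and a union bound over the particles shows that $u(t,x)\to0$ as $x\to\infty$, uniformly in $t\le T$.

**Upper bound.** Take $x_0=0$ and $y_*=1$. In phase $i$, let $d=u-A_ie^{-y}v_i^+$, where $A_i$ is a large constant.

The differential inequality in (MP) follows from (4), (6) and $\mathcal Lv_i^+\ge0$. On $y=1$ we have $v_i^+\ge\ell\psi_i(1/\ell)\ge c$ and $u\le1$, so $d\le0$ there if $A_i$ is large.

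At time $0$, $u=0$ for $y\ge1$. So (MP) gives $d\le0$ in phase 1. By (11), if $A_2/A_1$ is large, then $d\le0$ at the start of phase 2, and (MP) applies again. At time $T$ we obtain
$$
\mathbf P\big(M_T>\gamma(T)+\sigma(0)y\big)\le Cye^{-y}\qquad(y\ge1). \tag{13}
$$

**Lower bound.** At time $0$ we have $\ell=\sqrt{t_0}$ and $Z\ge G/\sqrt{t_0}$. Hence there is a constant $y_0>0$ such that $v_1^-(0,y)<0$ for $y\ge y_0$. Take $x_0=-a(0)y_0$, so that $u(0,\cdot)=1$ exactly where $y<y_0$.

Take $y_*=0$. In phase $i$, let $\underline u=A_ie^{-y}v_i^-$ and $d=\underline u-u$, where $A_i>0$ is now a small constant. Since $\underline u\le CA_iye^{-y}$, for small $A_i$ we have $\underline u\le1$. By (6), Lemma 2 and (4), for small $A_i$ we also have, wherever $\underline u>0$,
$$
\underline u_t-\tfrac12a^2\underline u_{xx}\le\tfrac12\underline u-cA_ie^{-3y/2}\le\tfrac12\underline u-B\underline u^2\le f(\underline u).
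$$
As $f'\le\frac12$, this gives the differential inequality in (MP).

On $y=0$ we have $\underline u=0$, so $d\le0$. At time $0$, $d\le0$ by the choice of $x_0$. The only discontinuity of $u$ is at $(t,x)=(0,0)$, and $\underline u<0$ near that point, so $\max(d,0)$ is continuous.

Thus (MP) gives $d\le0$ in phase 1. By (11), if $A_2/A_1$ is small, then $d\le0$ at the start of phase 2, and (MP) applies again. By the choice of $\eta_2$, we have $v_2^-\ge c\Psi$ for $z\le1$, and $\Psi\asymp y$ there. At time $T$ we obtain
$$
\mathbf P\big(M_T>x_0+\gamma(T)+\sigma(0)y\big)\ge cye^{-y}\qquad(0\le y\le\ell(T)). \tag{14}
$$

Finally, take $y$ to be a large constant in (13), and $y=1$ in (14). Together with (12), this proves Proposition B, and hence the Theorem. ∎
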